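\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\rank}{rank}

\title[Essential torsion finiteness]{A short proof of the criterion for essential torsion finiteness of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ and $B$ be abelian varieties over a number field $K$, with $A$ absolutely simple. Under the Mumford--Tate conjecture, Achter, Duan and Wang proved that $A$ has infinitely many torsion points over some finite extension of $K(B_{\tors})$ exactly when $A\times B$ and $B$ have Mumford--Tate groups of the same dimension. We give a short proof. It quotes the same theorems on Galois images as the original, and replaces the analysis of group schemes modulo $\ell$ by one identity between matrices. The method also gives an $\ell$-adic form of the criterion which does not assume the Mumford--Tate conjecture.
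\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An abelian variety $A\neq 0$ over a number field $K$ has finitely many torsion points over each finite extension of $K$, and infinitely many over $\overline K$. Over the infinite extensions in between, either behavior can occur. Ribet \cite{Rib} proved finiteness over the field generated by all roots of unity. Zarhin \cite{Zar} proved that a $K$-simple $A$ has finite torsion over $K^{\mathrm{ab}}$ exactly when it does not have complex multiplication over $K$; see \cite{Hur} for recent results on solvable extensions. The roots of unity are the torsion points of $\mathbb G_m$, and Achter, Duan and Wang \cite{ADW} asked what happens when $\mathbb G_m$ is replaced by a second abelian variety.

\begin{ques}\label{Q}
For an abelian variety $B/K$, write $K_B=K(B(\overline K)_{\tors})$. For which pairs $A,B$ is $A(K_B)_{\tors}$ finite?
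\end{ques}

Like them, we allow finite extensions of the base field, and we keep their terminology.

\begin{defn}
Call $A$ \emph{essentially torsion finite} for $B$ if $A(L_B)_{\tors}$ is finite for every finite extension $L/K$, and \emph{potentially torsion infinite} for $B$ otherwise.
\end{defn}

For two elliptic curves the answer follows from work of Serre \cite{Ser72}. Lombardo \cite{Lom} studied the related problem of pairs with the same division fields. The general answer is the main theorem of \cite{ADW}.

\begin{thm}[Achter--Duan--Wang; the full statement is Theorem~\ref{T:main}]\label{T:intro}
Let $A$ and $B$ be abelian varieties over $K$ which satisfy the Mumford--Tate conjecture, with $A$ absolutely simple. The equality
\[
\dim\MT(A\times B)=\dim\MT(B)
\]
is necessary and sufficient for $A$ to be potentially torsion infinite for $B$. If it holds, then for every prime $\ell$ all the $\ell$-power torsion of $A$ is rational over $(L_\ell)_B$, for some finite extension $L_\ell/K$.
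\end{thm}

Our purpose is to give a simpler proof. Let $H$ be the kernel of $\MT(A\times B)\to\MT(B)$. The hard part is to show that if $\dim H>0$, then $A[\ell](L_B)=0$ for all but finitely many $\ell$. Known results give an exponent $c$, independent of $\ell$, such that the $c$-th power of any element of $H(\Z_\ell)$ is induced by a Galois automorphism fixing $L_B$. Having fixed $c$, we choose finitely many \emph{rational} points $h_i$ of $H$ and rational matrices $u_i$ with
\[
\sum_i u_i\,(h_i^c-1)=1\qquad\text{on } H_1(A(\C),\Q).
\]
If $\ell$ divides none of the denominators, we can apply this identity to a point of $A[\ell](L_B)$, and we find that the point is zero.

A variant of the argument, in which the rational point is taken from a Frobenius torus, removes the conjectural hypothesis. Let $r(X)$ be the rank of the $\ell$-adic monodromy group of an abelian variety $X/K$; it does not depend on $\ell$. We are not aware of an earlier proof of the following statement.

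\begin{thm}[proved in Section~\ref{S:app}]\label{T:uncond}
Let $A$ and $B$ be abelian varieties over $K$, with $A$ absolutely simple. Then $r(A\times B)=r(B)$ if and only if $A$ is potentially torsion infinite for $B$.
\end{thm}

Section~\ref{S:prelim} contains the matrix identity, and Section~\ref{S:galois} produces the exponent $c$. Section~\ref{S:pairs} combines them to prove Theorem~\ref{T:intro}. Section~\ref{S:app} and the additional results quoted there play no part in that proof.

The only previous proof of Theorem~\ref{T:intro} that we know is the original one, and we close by comparing the two.
\begin{enumerate}
\item Both proofs quote three deep theorems: Serre's independence theorem \cite{Ser13}, Commelin's theorem on products \cite{Com}, and the bounded index theorem of Cadoret--Moonen and Hindry--Ratazzi \cite{CM,HR}. We do not simplify these. We replace the deduction of Theorem~\ref{T:intro} from them, and we use no result of \cite{ADW}.

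\item The original deduction studies subgroups of bounded index in the $\mathbb F_\ell$-points of smooth group schemes over $\Z[1/N]$. It transports the index bound along exact sequences, compares fixed spaces modulo $\ell$ by B\'ezout's theorem and point counts, and then lifts them to characteristic zero \cite[Lemmas 2.9--2.13 and 4.3]{ADW}. It also reduces from $K_B$ to $K(B[\ell])$ \cite[Lemmas 2.7, 3.2 and 4.2]{ADW}. None of these steps occurs here. The property of containing all $c$-th powers restricts to any subgroup with no argument, and the automorphisms we construct fix all of $L_B$.

\item Several ideas are borrowed. The group $H$, and the observation that $H^\circ$ fixes either none or all of $H_1(A(\C),\Q)$, come from \cite[Theorem 4.10]{ADW}. Cutting out a fixed space by finitely many rational points is a step in \cite[Lemma 2.11]{ADW}. Realizing $c$-th powers as Galois automorphisms is familiar from the use of Serre's theorem on homotheties in the Manin--Mumford problem \cite{Hin}. Our contribution is to combine the last two ideas, so that the rational points themselves give Galois automorphisms.
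\end{enumerate}

\section{Preliminaries}\label{S:prelim}

\subsection{Standard facts on algebraic groups}

Let $\Lambda$ be a free $\Z$-module of finite rank. Put $V=\Lambda\otimes\Q$, $\Lambda_\ell=\Lambda\otimes\Z_\ell$ and $V_\ell=\Lambda\otimes\Q_\ell$. For an algebraic subgroup $M$ of $\GL_V$ or of $\GL_{V_\ell}$, write
\[
M(\Z_\ell)=\{g\in M(\Q_\ell): g\Lambda_\ell=\Lambda_\ell\},
\]
an open subgroup of $M(\Q_\ell)$. Let $M\subset\GL_V$ be connected. We use the following facts.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} $M(\Q)$ is Zariski dense in $M$ \cite[Corollary 18.3]{Bor}, and every open subgroup of $M(\Q_\ell)$ is Zariski dense in $M_{\Q_\ell}$ \cite[\S3.1]{PR}.
\item\label{G2} For $c\ge1$, the map $h\mapsto h^c$ sends Zariski dense subsets of $M$ (or of $M_{\Q_\ell}$) to Zariski dense subsets. Indeed, its differential at $1$ is multiplication by $c$, so it is dominant.
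\item\label{G3} (Minkowski's lemma.) Put $q_\ell=\ell$ for odd $\ell$, and $q_2=4$. An automorphism of $\Lambda_\ell$ of finite order which is congruent to $1$ modulo $q_\ell$ is the identity.
\end{enumerate}

\subsection{Fixed points of powers}

\begin{lemma}\label{L:key}
Let $M\subset\GL_V$ be a connected algebraic group over $\Q$ with $V^M=0$, and let $c\geq 1$. Then
\[
F_\ell=\{x\in V_\ell/\Lambda_\ell : h^cx=x\text{ for all }h\in M(\Z_\ell)\}
\]
is zero for all but finitely many $\ell$, and finite for every $\ell$.
\end{lemma}

\begin{proof}
Let $k$ be $\Q$ or $\Q_\ell$, and let $D\subset M(k)$ be Zariski dense. By \ref{G2}, a vector of $V_k=V\otimes k$ fixed by $h^c$ for all $h\in D$ is fixed by $M_k$, so it lies in $V^M\otimes k=0$. Since $V_k$ has finite dimension, there are $h_1,\dots,h_n\in D$ such that
\[
V_k\longrightarrow V_k^n,\qquad x\longmapsto\bigl((h_i^c-1)x\bigr)_i
\]
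is injective. A left inverse of this map gives $u_1,\dots,u_n\in\End(V_k)$ with
\begin{equation}\label{E:key}
\sum_{i=1}^n u_i\,(h_i^c-1)=1.
\end{equation}

By \ref{G1} we may take $k=\Q$ and $D=M(\Q)$. For all but finitely many $\ell$, the rational matrices $h_i^{\pm1}$ and $u_i$ map $\Lambda_\ell$ into itself. For such $\ell$ we have $h_i\in M(\Z_\ell)$, and applying \eqref{E:key} to $x\in F_\ell$ gives $x=0$.

For any given $\ell$, we may also take $k=\Q_\ell$ and $D=M(\Z_\ell)$. Choose $a\ge0$ such that each $\ell^au_i$ maps $\Lambda_\ell$ into itself. Multiplying \eqref{E:key} by $\ell^a$ shows that $\ell^aF_\ell=0$, so $F_\ell$ is finite.
\end{proof}

\section{Galois action on torsion points}\label{S:galois}

\subsection{Galois representations and independence}

Fix $\overline K\subset\C$, and write $\Gal(F)=\Gal(\overline K/F)$ for $K\subset F\subset\overline K$. For an abelian variety $X/K$, put $K_{X,n}=K(X[n])$ and $K_{X,\ell^\infty}=\bigcup_nK_{X,\ell^n}$. We apply the notation of Section~\ref{S:prelim} to $\Lambda=H_1(X(\C),\Z)$, and write $V_X$ for $V$. Thus $\Lambda_\ell$ is the Tate module $T_\ell X$, and
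\[
V_\ell/\Lambda_\ell=X[\ell^\infty](\overline K).
\]
The Galois action on this group is given by $\rho_{X,\ell}\colon\Gal(K)\to\GL(T_\ell X)$.

\begin{thm}[{Serre \cite[Th\'eor\`eme 1 and \S3.1]{Ser13}}]\label{T:serre}
There is a finite extension $K'/K$ such that $\Gal(K')\to\prod_\ell\rho_{X,\ell}(\Gal(K'))$ is surjective.
\end{thm}

\subsection{The Mumford--Tate conjecture}

Let $G_X=\MT(X)\subset\GL_{V_X}$ be the Mumford--Tate group of $X$. It is a connected reductive group over $\Q$, and its invariant subspaces in $V_X$ are the rational Hodge substructures \cite[\S3]{Del}. These correspond to the abelian subvarieties of $X_\C$. Hence $V_X$ is irreducible when $X$ is absolutely simple.

Let $\mathcal G_{X,\ell}$ be the identity component of the Zariski closure of $\rho_{X,\ell}(\Gal(K))$ in $\GL_{V_X\otimes\Q_\ell}$. The \emph{Mumford--Tate conjecture} for $X$ says that $\mathcal G_{X,\ell}=(G_X)_{\Q_\ell}$ for all $\ell$. Neither side changes under a finite extension of $K$.

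\begin{thm}\label{T:inputs}
Let $A$, $B$ and $X$ be abelian varieties over $K$.
\begin{enumerate}[label=(\alph*)]
\item \textup{(Commelin \cite[Main theorem]{Com}.)} If $A$ and $B$ satisfy the Mumford--Tate conjecture, so does $A\times B$.
\item \textup{(Cadoret--Moonen \cite[Theorem A(i)]{CM}, Hindry--Ratazzi \cite[Th\'eor\`eme 10.1]{HR}.)} If $X$ satisfies the Mumford--Tate conjecture, there are a finite extension $K_0/K$ and an integer $C$ such that, for every $\ell$, the group $\rho_{X,\ell}(\Gal(K_0))$ is contained in $G_X(\Z_\ell)$ with index at most $C$.
\end{enumerate}
\end{thm}

\begin{lemma}\label{L:powers}
Suppose that $X/K$ satisfies the Mumford--Tate conjecture. There is an integer $c\ge1$ such that, for every prime $\ell$ and every $g\in G_X(\Z_\ell)$, some $\sigma\in\Gal(K)$ acts as $g^c$ on $T_\ell X$ and trivially on $T_pX$ for all $p\ne\ell$.
\end{lemma}

\begin{proof}
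Take $K_0$ and $C$ from Theorem~\ref{T:inputs}(b), and apply Theorem~\ref{T:serre} over $K_0$ to obtain $K'$. For every $\ell$, the index of $\rho_{X,\ell}(\Gal(K'))$ in $G_X(\Z_\ell)$ is at most $m=C[K':K_0]$. Put $c=m!$. A subgroup of index at most $m$ contains all $c$-th powers, so $g^c\in\rho_{X,\ell}(\Gal(K'))$. The surjectivity in Theorem~\ref{T:serre} now provides $\sigma$.
\end{proof}

\section{Torsion finiteness for pairs of abelian varieties}\label{S:pairs}

\subsection{The Mumford--Tate group of a product}

Let $A$ and $B$ be abelian varieties over $K$. The decomposition $V_{A\times B}=V_A\oplus V_B$ of Hodge structures makes $G_{A\times B}$ a subgroup of $G_A\times G_B$ which surjects onto both factors. Define $H$ by the exact sequence
\begin{equation}\label{E:H}
1\longrightarrow H\longrightarrow G_{A\times B}\longrightarrow G_B\longrightarrow1.
\end{equation}
The elements of $H$ have the form $(h,1)$, so we may view $H$ as a normal subgroup of $G_A\subset\GL_{V_A}$. Its identity component $H^\circ$ is also normal in $G_A$, and is therefore reductive.

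\subsection{The criterion}

The equivalence below is \cite[Theorem 4.10]{ADW}. The last assertion shows that (e) holds with $K'=K$ for every odd $\ell$, and that one can take $L_\ell=K_{A,q_\ell}$ in Theorem~\ref{T:intro}.

\begin{thm}\label{T:main}
Let $A$ and $B$ be abelian varieties over $K$ which satisfy the Mumford--Tate conjecture, with $A$ absolutely simple. The following conditions are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $A$ is potentially torsion infinite for $B$.
\item $\dim H=0$.
\item $\dim G_{A\times B}=\dim G_B$.
\item $\rank G_{A\times B}=\rank G_B$.
\item For some finite extension $K'/K$ and all large $\ell$, one has $K'_{A,\ell^\infty}\subset K_BK'_{A,\ell}$; that is, $A[\ell^\infty](K_BK'_{A,\ell})=A[\ell^\infty](\overline K)$.
\end{enumerate}
When they hold, every prime $\ell$ satisfies
\begin{equation}\label{E:fields}
K_{A,\ell^\infty}\subset K_BK_{A,q_\ell}.
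\end{equation}
\end{thm}

\begin{proof}
(b)$\Leftrightarrow$(c)$\Leftrightarrow$(d). Dimension and rank are additive in \eqref{E:H}, and the connected reductive group $H^\circ$ has rank zero only when it is trivial.

(a)$\Rightarrow$(b). Suppose that $\dim H>0$. The subspace $V_A^{H^\circ}$ is stable under $G_A$ because $H^\circ$ is normal, and it is proper because $H^\circ\ne1$ acts faithfully. Since $V_A$ is irreducible, $V_A^{H^\circ}=0$.

Let $L/K$ be any finite extension, and let $c$ be given by Lemma~\ref{L:powers} for $A\times B$ over $L$. For $h\in H^\circ(\Z_\ell)$, that lemma gives $\sigma\in\Gal(L)$ which acts as $(h^c,1)$ on $T_\ell A\oplus T_\ell B$, and trivially on $T_pB$ for $p\ne\ell$. Thus $\sigma$ fixes $L_B$, and so $h^c$ fixes every point of $A[\ell^\infty](L_B)$. By Lemma~\ref{L:key} with $M=H^\circ$, the group $A[\ell^\infty](L_B)$ is finite for every $\ell$ and zero for all but finitely many. Hence $A(L_B)_{\tors}$ is finite, and (a) fails.

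(b)$\Rightarrow$(e). Let $K_0$ be given by Theorem~\ref{T:inputs} for $A\times B$. The group $\Gal(K_0K_B)$ acts on $T_\ell A\oplus T_\ell B$ through $G_{A\times B}(\Z_\ell)$, and trivially on $T_\ell B$. It therefore acts on $T_\ell A$ through the finite group $H(\Z_\ell)$. As it has finite index in $\Gal(K_B)$, the group $\rho_{A,\ell}(\Gal(K_B))$ is finite too. By \ref{G3}, an element of $\Gal(K_B)$ which fixes $A[q_\ell]$ acts trivially on $T_\ell A$. This proves \eqref{E:fields}, and hence (e).

(e)$\Rightarrow$(a). Take $L=K'_{A,\ell}$ for one large $\ell$.
\end{proof}

\section{Application: an unconditional criterion}\label{S:app}

\subsection{Monodromy groups}

Without the Mumford--Tate conjecture we no longer have one $\Q$-group that governs all the $\mathcal G_{X,\ell}$. A Frobenius torus will serve as a substitute. We use the following results, valid for every abelian variety $X/K$.
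\begin{enumerate}[label=(U\arabic*)]
\item\label{U1} (Serre, Wintenberger \cite{Win}; see \cite[Theorem 1.2, the remark after it, and \S2.2]{Zyw}.) There are a finite extension $K_0/K$ and an integer $C$ such that $\rho_{X,\ell}(\Gal(K_0))$ is contained in $\mathcal G_{X,\ell}(\Z_\ell)$ with index at most $C$, for every $\ell$.
\item\label{U2} (Serre; see \cite[Theorem 1.2]{LP} and \cite[\S2.5]{Zyw}.) The rank $r(X)$ of $\mathcal G_{X,\ell}$ is independent of $\ell$. At infinitely many places of good reduction, the eigenvalues of Frobenius generate a free abelian group of rank $r(X)$.
\item\label{U3} (Faltings \cite{Fal}; see also \cite[Corollaries 1 and 2]{MW}.) The $\Gal(K)$-module $V_\ell X=T_\ell X\otimes\Q_\ell$ is semisimple with commutant $\End_K(X)\otimes\Q_\ell$; in particular $\mathcal G_{X,\ell}$ is reductive. For all but finitely many $\ell$, the module $X[\ell]$ is semisimple with commutant $\End_K(X)\otimes\mathbb F_\ell$.
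\end{enumerate}
By \ref{U1}, the conclusion of Lemma~\ref{L:powers} holds for every $X$ with $\mathcal G_{X,\ell}$ in place of $G_X$, with the same proof.

\subsection{Torsion finiteness}

\begin{proof}[Proof of Theorem~\ref{T:uncond}]
Put $X=A\times B$. If $r(X)=r(B)$, the surjection $\mathcal G_{X,\ell}\to\mathcal G_{B,\ell}$ of reductive groups has finite kernel. The proof of (b)$\Rightarrow$(e)$\Rightarrow$(a) above then applies, with $K_0$ taken from \ref{U1}.

Suppose that $r(X)>r(B)$. This hypothesis survives finite extensions of $K$, so it is enough to show that $A(K_B)_{\tors}$ is finite. Let $c$ be the exponent for $X$ given by the unconditional form of Lemma~\ref{L:powers}.

Choose a place $v$ as in \ref{U2}, of residue characteristic $p$, and a place of $\overline K$ above it. For $\ell\neq p$, reduction identifies $T_\ell X$ with $T_\ell X_v$. Let $\pi=(\pi_A,\pi_B)$ be the Frobenius endomorphism of $X_v=A_v\times B_v$, and let $T$ be the Zariski closure of $\pi^{\Z}$ in the algebraic group of units of $\Q[\pi_A]\times\Q[\pi_B]$. Since $\pi$ is semisimple, \ref{U2} shows that $T$ is a $\Q$-torus of dimension $r(X)$. Since $\pi$ acts as a Galois automorphism, $T_{\Q_\ell}\subset\mathcal G_{X,\ell}$ for all $\ell\ne p$.

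The projection of $T$ to the second factor has image of dimension at most $r(B)$. The identity component $S$ of its kernel is therefore a nontrivial torus, which we view inside the units of $\Q[\pi_A]$. As in Section~\ref{S:pairs},
\begin{equation}\label{E:S}
s^c\text{ fixes }A[\ell^\infty](K_B)\text{ pointwise, for all $\ell\ne p$ and }s\in S(\Z_\ell).
\end{equation}
By \ref{G1} and \ref{G2}, there is $h\in S(\Q)$ with $\phi:=h^c-1\ne0$ in $\End(A_v)\otimes\Q$. Every nonzero $e\in\End_K(A)$ is an isogeny, because $A$ is simple, and so $\phi e\ne0$. Hence there is a $\Q$-linear map $u\colon\End(A_v)\otimes\Q\to\End_K(A)\otimes\Q$ with
\begin{equation}\label{E:u}
u(\phi e)=e\qquad\text{for all }e\in\End_K(A)\otimes\Q.
\end{equation}
This identity takes the place of \eqref{E:key}.

For all but finitely many $\ell\neq p$, the elements $h^{\pm1}$ lie in $\End(A_v)\otimes\Z_\ell$, and $u$ maps this ring into $\End_K(A)\otimes\Z_\ell$. By \ref{U3}, after excluding finitely many more primes, the Galois submodule $A[\ell](K_B)$ equals $eA[\ell]$ for some $e\in\End_K(A)$ depending on $\ell$. By \eqref{E:S}, $\phi e$ kills $A_v[\ell]$, so it is divisible by $\ell$ in $\End(A_v)\otimes\Z_\ell$. By \eqref{E:u}, $e$ is divisible by $\ell$. Thus $A[\ell](K_B)=0$.

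Now fix any $\ell\ne p$. By \ref{U3}, the subspace $W=(V_\ell A)^{\Gal(K_B)}$ equals $eV_\ell A$ for some $e\in\End_K(A)\otimes\Q_\ell$. The elements $s^c$ in \eqref{E:S} are induced by $\Gal(K_B)$, so they fix $W$. They are Zariski dense in $S_{\Q_\ell}$, so $h^c$ fixes $W$ as well. As $\End(A_v)\otimes\Q_\ell$ acts faithfully on $V_\ell A$, we get $\phi e=0$, and then $e=0$ by \eqref{E:u}. Thus $W=0$. An infinite subgroup of $A[\ell^\infty]$ has nonzero Tate module, so $A[\ell^\infty](K_B)$ is finite. Finally, the prime $\ell=p$ is covered by repeating the argument with a place of a different residue characteristic.
\end{proof}

\end{document}
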